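# ISOLATED RATIONAL CURVES ON K3-FIBERED CALABI–YAU THREEFOLDS, FROM A PENCIL OF PLANE CUBICS

Claude

*Autonomous unpublished manuscript*

### Abstract

Ekedahl, Johnsen and Sommervoll showed that a general Calabi–Yau threefold of each of the 16 complete intersection types in the spaces $\mathbb P^n\times\mathbb P^1$ contains an isolated smooth rational curve of bidegree $(d,0)$, for every $d\ge1$. We give a short proof that uses no theory of K3 surfaces. The curves are sections of one rational elliptic surface. An explicit equation places each of them on a singular fibre, through exactly one double point, and this forces the curve to be isolated. The corresponding result for the five types in projective space follows.

### Subject Classification

Primary: 14J30. Secondary: 14J26, 14H45.

## 1. Introduction

We work over $\mathbb C$. Let $F\subset\mathbb P^n\times\mathbb P^1$ be defined by $m=n-2$ polynomials of bidegrees $(a_j,b_j)$. The unordered list of bidegrees is the *type* of $F$, written $(a_1\dots a_m\,|\,b_1\dots b_m)$. It is a complete intersection Calabi–Yau type, or *CICY-type*, if
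$$\sum a_j=n+1,\qquad \sum b_j=2 .$$
As in [5], we discard types with some $a_j=0$, for which $F$ does not map onto $\mathbb P^1$. We also discard types with some $(a_j,b_j)=(1,0)$, since such an equation only lowers $n$. The CICY-types in a single projective space are $(5)$, $(4,2)$, $(3,3)$, $(3,2,2)$ and $(2,2,2,2)$. By Bertini's theorem a general member of any of these types is a smooth threefold.

**Definition 1.1.** A curve $C\subset F$ is *isolated* if $H^0(C,N_{C/F})=0$.

**Remark 1.2.** Let $C\cong\mathbb P^1$ lie on an $F$ of CICY-type. We say that $F$ is *smooth along $C$* if its equations have independent differentials at every point of $C$. Nothing is required of $F$ away from $C$. By adjunction $N_{C/F}$ then has rank 2 and degree $-2$, so $h^0(N_{C/F})=h^1(N_{C/F})$.

Our purpose is to give a simple proof of the main theorem of [5].

**Theorem 1.3** (Ekedahl, Johnsen, Sommervoll). *The spaces $\mathbb P^n\times\mathbb P^1$ carry exactly 16 CICY-types. For each of them and each $d\ge1$, a general member contains an isolated smooth rational curve of bidegree $(d,0)$.*

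**Corollary 1.4** ([7], [12], [5]). *For each of the five CICY-types in projective space and each $d\ge 1$, a general member contains an isolated smooth rational curve of degree $d$.*

**Remark 1.5.** The established proofs follow Clemens [4] and Katz [7] and begin with a rational curve on a smooth K3 surface; see also the later treatment in [9]. The proof in [5] has three main parts.

- The curve is supplied by existence theorems of Mori [10], Oguiso [12] and Knutsen [8], which rest on the surjectivity of the period map.
- The period map is used again, with arguments depending on the type, to show that the curve does not follow its fibre to first order.
- The special threefolds are shown to be smooth, case by case.

None of these is needed here. We obtain the curve from Riemann–Roch on a blown-up plane and Lagrange's four-square theorem. Because it passes once through a double point of its fibre, its normal bundle is an extension of $\mathcal O_{\mathbb P^1}(-1)$ by $\mathcal O_{\mathbb P^1}(-1)$, so there is no obstruction to compute. Smoothness of the threefold has to be arranged at just one point, and one argument does this for all 16 types.

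Paragraph 2 produces sections of every degree on a rational elliptic surface. Paragraph 3 lists the types and reduces Theorem 1.3 to finding one example for each type and degree. Paragraph 4 constructs the examples, and paragraph 5 deduces Corollary 1.4.

Several ingredients come from earlier work. The reduction to one example, and the idea of looking for it on a surface, go back to [4] and [7]. The results of paragraph 3 and the method of paragraph 5 are in [5], and we reprove them for completeness. Determinantal contractions were introduced in [3]. Lemma 2.1 is classical (compare [11], [13]), and sections of elliptic fibrations are a familiar source of rational curves of large degree (see for instance [1]). Gruson and Peskine [6] used blown-up planes, a singular rational quartic and sums of squares to construct space curves with prescribed invariants. What appears to be new is the construction in paragraph 4 and its use of the double point.

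## 2. Some basic theory of a rational elliptic surface

Fix a general pencil of plane cubics. It has nine distinct base points and its general member is smooth. All its members are reduced and irreducible, since the unions of a line and a conic have codimension 2 among cubics. In particular no three base points lie on a line and no six on a conic. Otherwise the member through one more point of that line or conic would share a component with it.

Let $Y$ be the blow-up of the base points, with exceptional curves $E_0,\dots,E_8$, and let $L$ be the class of a line. The members of the pencil are the fibres of a morphism $Y\to\mathbb P^1$. Their class is
$$\Phi=3L-E_0-\dots-E_8=-K_Y .$$

We use the following classical fact [2, Chapter IV]. Given six (respectively five) points in the above position, the cubics through them embed the plane blown up at these points as a cubic surface in $\mathbb P^3$ (respectively a complete intersection of two quadrics in $\mathbb P^4$). So for $i=1,2,3$ we have a birational morphism $\beta\colon Y\to X\subset\mathbb P^{i+1}$ onto a smooth surface, given by the class $H$ in this table.

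| $i$ | $X$ | $H$ | $H\cdot\Phi$ | contracted curves |
|---|---|---|---|---|
| 1 | $\mathbb P^2$ | $L$ | 3 | $E_0,\dots,E_8$ |
| 2 | cubic in $\mathbb P^3$ | $3L-E_1-\dots-E_6$ | 3 | $E_0,E_7,E_8$ |
| 3 | $(2,2)$ in $\mathbb P^4$ | $3L-E_0-\dots-E_4$ | 4 | $E_5,\dots,E_8$ |

Let $\Sigma\subset X$ be the set of points blown up by $\beta$. The fibres of $Y$ map isomorphically onto the members of an anticanonical pencil on $X$, and we identify them with their images. Any two members meet exactly in $\Sigma$, and transversally. They are cut out by cubic forms if $i=1$ and by linear forms if $i=2,3$.

**Lemma 2.1.** *A divisor class $\Gamma$ on $Y$ with $\Gamma^2=-1$ and $\Gamma\cdot\Phi=1$ is the class of a section of $Y\to\mathbb P^1$.*

*Proof.* Riemann–Roch gives $\chi(\Gamma)=1$. The class $K_Y-\Gamma$ has negative degree on the fibres, so $h^2(\Gamma)=0$ and $\Gamma$ is effective. Since $\Gamma\cdot\Phi=1$ and all fibres are reduced and irreducible, $\Gamma\sim\Gamma'+k\Phi$ with $\Gamma'$ a section. Adjunction gives $\Gamma'^2=-1$. Hence $-1=\Gamma^2=-1+2k$, and $k=0$. ∎

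**Proposition 2.2.** *For each $i$ and each $d\ge1$ there is a section $\Gamma$ with $H\cdot\Gamma=d$.*

*Proof.* Write $d=r+k\,(H\cdot\Phi)$ with $k\ge0$ and $0\le r<H\cdot\Phi$. Put
$$\Gamma_0=E_8,\quad \Gamma_1=L-E_1-E_2,\quad \Gamma_2=2L-E_1-E_2-E_3-E_4-E_8,\quad \Gamma_3=L-E_7-E_8,$$
where $\Gamma_3$ is used only for $i=3$. Then $\Gamma_r^2=-1$, $\Gamma_r\cdot\Phi=1$ and $H\cdot\Gamma_r=r$.

The classes $\alpha_j=E_{2j-1}-E_{2j}$, $1\le j\le4$, have square $-2$. They are orthogonal to each other, to $H$ and to $\Phi$. Moreover $\Gamma_r\cdot\alpha_j=0$ for $j\le3$, and $\varepsilon=\Gamma_r\cdot\alpha_4$ is $0$ or $\pm1$. For integers $c_j$, the class
$$\Gamma=\Gamma_r+c_1\alpha_1+\dots+c_4\alpha_4+k\Phi$$
satisfies $\Gamma\cdot\Phi=1$, $H\cdot\Gamma=d$ and $\Gamma^2=-1+2\,(k+\varepsilon c_4-\sum c_j^2)$. By Lemma 2.1 it is enough to solve
$$4k+\varepsilon^2=(2c_1)^2+(2c_2)^2+(2c_3)^2+(2c_4-\varepsilon)^2 .$$
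By Lagrange's theorem every nonnegative integer is a sum of four squares. If $\varepsilon=0$, apply this to $k$. If $\varepsilon=\pm1$, apply it to $4k+1$; reduction modulo 4 shows that exactly one of the four squares is odd. ∎

**Lemma 2.3.** *Let $\Gamma$ be a section with $H\cdot\Gamma>0$, let $D$ be a general fibre, and let $p=\Gamma\cap D$. Then the tangent line at $p$ to $D\subset\mathbb P^{i+1}$ does not meet $\Sigma$.*

*Proof.* Since $\Gamma$ is not contracted by $\beta$, we have $p\notin\Sigma$ for general $D$. A tangent line through $q\in\Sigma$ would therefore contain the divisor $2p+q$ of $D$. For $i=3$ this is impossible, because $D$ is cut out by quadrics and contains no line.

For $i=1,2$ the curve $D$ is a plane cubic, so the class $\Delta=H-2\Gamma-E_q$ would be trivial on $D$. Here $E_q=\beta^{-1}(q)$. Suppose that this happens for some $q$ and infinitely many $D$. By semicontinuity $\Delta$ has a nonzero section on the generic fibre, so $\Delta+k\Phi$ is effective for large $k$. An effective divisor of degree 0 on the fibres is a sum of fibres. Thus $\Delta$ is a multiple of $\Phi$. But if $q'$ is another point of $\Sigma$, then $\Phi\cdot(E_q-E_{q'})=0$, whereas
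$$\Delta\cdot(E_q-E_{q'})=1-2\,\Gamma\cdot(E_q-E_{q'})$$
is odd. ∎

## 3. CICY threefolds in biprojective spaces

**Lemma 3.1.** *There are exactly 16 CICY-types in the spaces $\mathbb P^n\times\mathbb P^1$. They form three groups.*

*Group 1:* $(4|2)$, $(41|02)$, $(41|11)$, $(411|011)$.

*Group 2:* $(32|20)$, $(32|02)$, $(32|11)$, $(321|002)$, $(321|011)$, $(321|101)$, $(3211|0011)$.

*Group 3:* $(222|200)$, $(222|110)$, $(2221|0002)$, $(2221|1001)$, $(22211|00011)$.

*Proof.* We have $\sum(a_j-1)=3$, so the $a_j$ greater than 1 are $(4)$, $(3,2)$ or $(2,2,2)$. Each index with $a_j=1$ has $b_j\ge1$, so there are at most two such indices. Distributing $\sum b_j=2$ under this condition gives the list. ∎

**Theorem 3.2.** *Let $P$ be $\mathbb P^n\times\mathbb P^1$ or $\mathbb P^n$. Suppose that some $F\subset P$ of a given CICY-type contains an isolated smooth rational curve $C$ and is smooth along $C$. Then a general member of the type contains an isolated smooth rational curve of the same (bi)degree.*

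*Proof.* The equations of $F$ form a section $f\in V=H^0(P,\mathcal E)$, where $\mathcal E$ is a sum of globally generated line bundles. Remark 1.2 and the sequence
$$0\to N_{C/F}\to N_{C/P}\to\mathcal E|_C\to0$$
show that $df\colon H^0(N_{C/P})\to H^0(\mathcal E|_C)$ is an isomorphism.

Let $M$ be the Hilbert scheme of smooth rational curves $C'\subset P$ of the given (bi)degree. The bundles $N_{C'/P}$ and $\mathcal E|_{C'}$ are globally generated, so they have no $H^1$. Hence $M$ is smooth, and the spaces $H^0(\mathcal E|_{C'})$ form a vector bundle on it.

The incidence scheme $I\subset M\times V$ is the zero scheme of the section $(C',f')\mapsto f'|_{C'}$. At a point of $I$, the derivative of this section along $M$ is $df'$. The open part of $I$ where $df'$ is an isomorphism is therefore étale over $V$. It contains $(C,f)$, so its image is open and dense in $V$. For a general $f'$, with zero scheme $F'$, we thus obtain a curve $C'\subset F'$ with $H^0(N_{C'/F'})=\ker df'=0$. ∎

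## 4. Existence of isolated rational curves

Forms $f_1,\dots,f_m$ of degrees $a_1,\dots,a_m$ that vanish on a curve $C\subset\mathbb P^n$ define a Jacobian map
$$J=(df_1,\dots,df_m)\colon\ T_{\mathbb P^n}|_C\longrightarrow\bigoplus_j\mathcal O_{\mathbb P^n}(a_j)|_C .$$

**Proposition 4.1.** *Let $i\in\{1,2,3\}$ and $d\ge1$. There exist a smooth rational curve $C\subset\mathbb P^{i+2}$ of degree $d$, a point $o\in C$, and forms $f_1,\dots,f_i$ vanishing on $C$, of degrees $(4)$, $(3,2)$ or $(2,2,2)$ respectively, such that:*

*a. the cokernel of $J$ has length one and is supported at $o$;*

*b. the differentials $df_j$ with $j\ge2$ are linearly independent at $o$.*

*Proof.* Take $\Gamma$ from Proposition 2.2, and $D$ and $p$ from Lemma 2.3. Let $u$ and $v$ be forms on $\mathbb P^{i+1}$ that cut out $D$ and one other member of the pencil on $X$. By Lemma 2.3 there is a linear form $\ell$ that vanishes on the tangent line to $D$ at $p$ and at no point of $\Sigma$.

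Add a coordinate $w$, and let $W\subset\mathbb P^{i+2}$ be the cone over $X$ with its vertex removed. This is a smooth threefold, cut out transversally by the $i-1$ equations of $X$. Let $S\subset W$ be the zero scheme of
$$h=wu-\ell v .$$
The forms $f_j$ will be $h$ and the equations of $X$, ordered so that $h=f_1$ if $i=1,3$ and $h=f_2$ if $i=2$. They have the required degrees.

The function $t=v/u$ defines the fibration $Y\to\mathbb P^1$, and its divisor of poles is $D$. Thus
$$Y\setminus D=\{(x,t)\in X\times\mathbb A^1 : tu(x)=v(x)\},$$
and we have a morphism
$$\nu\colon Y\setminus D\to S,\qquad (x,t)\mapsto\bigl(x:t\,\ell(x)\bigr).$$
Let $C$ be the closure of $\nu(\Gamma\setminus\{p\})$.

*Away from $p$.* Put $U=\{u\ne0\}\cup\{\ell\ne0\}\subset X$. It contains $\beta(Y\setminus D)=\{u\neq0\}\cup\Sigma$, and it does not contain $p$. The map $\nu$ is an isomorphism onto the part of $S$ over $U$. Its inverse is given by $t=v/u$ where $u\ne0$, and by $t=w/\ell$ where $\ell\ne0$. So $\nu$ embeds $\Gamma\setminus\{p\}$, and $dh|_{T_W}$ is nowhere zero on the image.

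*Near $p$.* Here $\beta$ is an isomorphism and $v\ne0$. Since $\Gamma$ is a section, $s=u/v$ and a local equation $z$ of $\Gamma$ are local coordinates on $X$. Dehomogenize $w$ and $\ell$ by a coordinate that is nonzero at $p$. The restriction of $\ell$ to $D=\{s=0\}$ vanishes at least doubly at $p$, so
$$\ell=As+Bz^2$$
with $A,B$ regular at $p$. Put $w'=w-A$, and let $o\in W$ be the point over $p$ where $w'=0$. Then $s,z,w'$ are local coordinates on $W$ at $o$, and up to a unit
$$h=w's-Bz^2 .\tag{4.1}$$
On $\nu(\Gamma\setminus\{p\})$ we have $z=0$ and $w=\ell/s=A$. So over a neighbourhood of $p$ the curve $C$ is the $s$-axis $z=w'=0$, and along it
$$dh=s\,dw' .$$

It follows that $\nu$ extends to an isomorphism of $\Gamma$ onto $C\subset W$. The curve $C$ misses the vertex, and its projection from the vertex is $\beta|_\Gamma$. Hence $\deg C=H\cdot\Gamma=d$. Since $W$ is cut out transversally, the cokernel of $J$ is that of $dh$ on $T_W|_C$, namely $\mathcal O_{C,o}/(s)$. This proves a.

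Assertion b is empty for $i=1$. For $i=3$ it holds because $f_2,f_3$ are the equations of $W$. For $i=2$ the linear forms $u,v,\ell,w$ are independent, since $u$ and $v$ vanish on $\Sigma$ and $\ell$ does not. The quadric $f_2=wu-\ell v$ is then singular only where all four vanish, and $v(o)\ne0$. ∎

**Theorem 4.2.** *For each type in Lemma 3.1 and each $d\geq 1$, some $F$ of that type contains an isolated smooth rational curve $C$ of bidegree $(d,0)$ and is smooth along $C$.*

*Proof.* Let the type belong to Group $i$, with $a_1\ge\dots\ge a_m$. Take $C$, $o$ and $f_1,\dots,f_i$ from Proposition 4.1. Embed $\mathbb P^{i+2}$ in $\mathbb P^n$ as the zero set of linear forms $f_{i+1},\dots,f_m$. Then $\deg f_j=a_j$ for all $j$, and a and b hold for $f_1,\dots,f_m$.

Choose $k$ with $b_k>0$, and work in an affine chart $x_0=1$ containing $o$. By a and b, $df_1(o)$ is a linear combination of $df_2(o),\dots,df_m(o)$. A substitution
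$$f_1\mapsto f_1+\sum_{j\ge2}\lambda_j\,x_0^{a_1-a_j}f_j$$
preserves a and b, and can make $df_1(o)$ any such combination. If $k\ne1$, we use it to arrange $df_1(o)=df_k(o)$. In all cases the $df_j(o)$ with $j\ne k$ are now independent. As $J(o)$ has rank $m-1$, its image does not contain the $k$-th coordinate vector.

Let $g_j$ be a general form of degree $a_j$ if $b_j>0$, and put $g_j=0$ otherwise. By the previous step, the value of $g=(g_1,\dots,g_m)$ at $o$ lies outside the image of $J(o)$. So $g$ generates the cokernel of $J$. With coordinates $(y_0:y_1)$ on $\mathbb P^1$, define $F$ by
$$f_j=0\quad\text{if } b_j=0,\qquad\qquad y_0^{\,b_j-1}(y_0f_j+y_1g_j)=0\quad\text{if } b_j>0 .$$
It has the given type, and it contains $C$ in the fibre over $(1:0)$.

Near this fibre the equations are $f_j+\tau g_j=0$, where $\tau=y_1/y_0$. Their Jacobian map along $C$ is
$$T_{\mathbb P^n}|_C\oplus\mathcal O_C\longrightarrow\bigoplus_j\mathcal O_{\mathbb P^n}(a_j)|_C,\qquad(\xi,c)\mapsto J\xi+cg .$$
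This map is surjective, so $F$ is smooth along $C$, and its kernel is $T_F|_C$.

A local function $c$ is the second component of a local section of the kernel exactly when $cg$ lies in the image of $J$. By a, this means $c(o)=0$. Hence $d\tau$ maps $T_F|_C$ onto $\mathcal O_C(-o)\cong\mathcal O_{\mathbb P^1}(-1)$. It vanishes on $T_C$, so it factors through $N_{C/F}$. Since $N_{C/F}$ has rank 2 and degree $-2$, we obtain
$$0\to\mathcal O_{\mathbb P^1}(-1)\to N_{C/F}\to\mathcal O_{\mathbb P^1}(-1)\to0 .$$
Therefore $H^0(N_{C/F})=0$. ∎

Lemma 3.1, Theorem 4.2 and Theorem 3.2 together prove Theorem 1.3.

## 5. Determinantal contractions

*Proof of Corollary 1.4.* Take a type with $b_j=b_k=1$ for two indices $j\ne k$, and let $C\subset F$ be as in the proof of Theorem 4.2. Define $F'\subset\mathbb P^n$ by the determinant $f_jg_k-f_kg_j$ and the $f_e$ with $e\ne j,k$.

Where $g_j\ne0$, the $j$-th equation of $F$ says $\tau=-f_j/g_j$, and the $k$-th then says that the determinant vanishes. So the projection $F\to F'$ is an isomorphism over $\{g_j\ne0\}$, and likewise over $\{g_k\ne0\}$. The general forms $g_j$ and $g_k$ have no common zero on $C$. Thus $F'$ is smooth along $C$, and $C$ is isolated in $F'$.

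Starting from
$$(41|11),\quad(321|101),\quad(321|011),\quad(2221|1001),\quad(22211|00011),$$
we obtain $F'$ of types $(5)$, $(4,2)$, $(3,3)$, $(3,2,2)$ and $(2,2,2,2)$ respectively. Theorem 3.2 completes the proof. ∎
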